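# Electromagnetic vacuum fluctuations and the reconstruction of a flat space from the motion of a charged particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nontrivial spatial topology changes the velocity dispersion that a test charge acquires from the electromagnetic vacuum. We solve the inverse problem for all eighteen flat topologies, with arbitrary shape parameters and at every position of the charge. The dispersion tensor at one point, over an arbitrarily short time, determines the topology, all its lengths and angles, and the position of the charge up to isometry. There are exactly ten exceptions: up to scale, six one-parameter families of pairs and four isolated pairs. No exceptional pair consists of two orientable spaces, so among orientable spaces the reconstruction is always unique. Global homogeneity can always be decided from a single position. Orientability cannot, since four of the exceptions pair an orientable space with a non-orientable one.

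## I. Introduction

The field equations of gravitation are local and leave the topology of space open. A complete flat spatial section is a quotient $M=\mathbb E^3/\Gamma$, and there are eighteen topological types [1,2]. Quantum fields are sensitive to the choice, because $\Gamma$ selects their modes [3,4].

A test charge is a simple probe of this effect. Following Yu and Ford's treatment of a charge near a mirror [5], Bessa and Rebouças [6] computed the velocity dispersion in four flat topologies. They showed that measurements at different positions can reveal global inhomogeneity. Lemos and Rebouças [7] distinguished the slab space from the slab space with flip, and turned to a dipole for an intrinsic signature of non-orientability. Later work treats expanding universes [8] and particle detectors [9]. In these studies the signal is computed for a few chosen spaces and the results are compared.

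Spectral geometry offers related results. The Laplace spectrum determines a flat 3-torus [10]. It determines every compact flat 3-manifold except for one pair, found by Doyle and Rossetti [11] and shown to be unique by Rossetti and Conway [12]. The spectrum, however, is integrated over the whole space. Wyman and Xi [13] asked whether scalar spectral data at one point locate that point in a *known* manifold. Flat Klein bottles are treated in Ref. [14] and curved counterexamples in Ref. [15]. Two planar drums that sound alike when struck at special points appear in Ref. [16].

Here we ask how much a single charge can reveal when neither the space nor the position is known, and we give the complete answer. Section II describes the spaces. Section III derives the dispersion tensor and states the theorem. Section IV proves it, one group of topologies at a time. The general method, Poisson summation followed by a comparison of theta series term by term, is that of Ref. [12]. Section V collects the consequences.

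## II. Topological essentials

The group $\Gamma$ is a discrete group of isometries acting freely on $\mathbb E^3$. We put the particle at the origin and write
$$\gamma\mathbf x=R_\gamma\mathbf x+\mathbf a_\gamma ,\qquad R_\gamma\in O(3).$$
The $\mathbf a_\gamma$ are the images of the particle. A *pointed space* is a space together with the particle's position. Two pointed spaces are isometric when their groups are conjugate under $O(3)$, so mirror images count as isometric.

Let $H$ be the group of the matrices $R_\gamma$, $V$ the subspace fixed by $H$, and $L$ the lattice of translations in $\Gamma$. Table I arranges the standard classification [1,2] by $H$. For the four Klein spaces $E_7$–$E_{10}$ we use their space-group symbols.

**Table I.** The flat spaces, with $d$ the number of compact directions.

| $H$ | $\dim V$ | $d\le1$ | $d=2$ | $d=3$ |
|---|---|---|---|---|
| trivial | 3 | $E_{18}$, $E_{16}$ | $E_{11}$ | $E_1$ |
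| rotations about one axis | 1 | twisted $E_{16}$ | $E_{12}$ | $E_2$–$E_5$ |
| three half turns | 0 | | | $E_6$ |
| one flip | 2 | $E_{17}$ | $E_{13}$, $E_{14}$ | $Pc$, $Cc$ |
| two flips and a half turn | 1 | | $E_{15}$ | $Pca2_1$, $Pna2_1$ |

The first three rows are orientable, and the first consists of the globally homogeneous spaces. We write $\mathbf g_R$ for the translation part of some element with linear part $R$. The *norm* of a vector means its squared length.

## III. Vacuum fluctuations and velocity dispersion

### A. Correlation functions

We use the model of Refs. [5,6], with $\hbar=c=1$. A particle of known charge $q$ and mass $m$ starts at rest, obeys $m\dot{\mathbf v}=q\mathbf E$, and has negligible displacement.

An electric field on $M$ lifts to a field with $\mathbf E(\gamma\mathbf x)=R_\gamma\mathbf E(\mathbf x)$. Each term of the image sum [3,4] therefore carries a factor $R_\gamma$. After removal of the Minkowski term, the correlation tensor at the particle for time separation $\tau$ is
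$$C(\tau)=\frac1{\pi^2}\sum_{\gamma\ne1}\frac{(\tau^2+a_\gamma^2)I-2\mathbf a_\gamma\mathbf a_\gamma^T}{(\tau^2-a_\gamma^2)^3}\,R_\gamma .\tag{1}$$
The terms are $O(a_\gamma^{-4})$, and there are $O(r^3)$ images within distance $r$. Hence the sum converges absolutely to a meromorphic function of $\tau^2$. In a compact space it describes the vacuum with no uniform electric flux.

For translations, the terms of Eq. (1) are those of Ref. [6]. For other isometries, Refs. [6,7] differentiate a scalar image sum, which leaves $R_\gamma$ out of the time-derivative term. That factor is needed for $\mathbf E$ to be a vector field on $M$.

### B. Velocity dispersion

The dispersion tensor is
$$D_{ij}(t)=\langle\Delta v_i\Delta v_j\rangle=\frac{q^2}{m^2}\int_0^t\!\!\int_0^tC_{ij}(t'-t'')\,dt'dt'' .$$
With $r=|\mathbf a_\gamma|$ and $\Pi=\mathbf a_\gamma\mathbf a_\gamma^T/r^2$, integration gives
$$D(t)=\frac{q^2}{\pi^2m^2}\sum_{\gamma\ne1}\left[\frac{t^2(I-\Pi)}{2r^2(t^2-r^2)}+\frac{t(3\Pi-I)}{8r^3}\ln\frac{(r+t)^2}{(r-t)^2}\right]R_\gamma .\tag{2}$$
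This is finite and analytic until $t$ reaches the distance to the nearest image.

To list the exceptional spaces, let $[a,b,c]$ be the rectangular lattice with those periods, where $\infty$ means no period. Let $X$, $Y$ and $K$ be the reflections with normals $(1,0,0)$, $(0,1,0)$ and $(1,1,0)$. A binary subscript adds a translation by half periods. For example, $X_{011}$ is $X$ followed by $(0,b/2,c/2)$.

**Table II.** Generators of the twin spaces. The particle is at the origin, and $h>0$ is arbitrary.

| | First space | Second space | Types |
|---|---|---|---|
| 1 | $[1,1,h],\ X_{001}$ | $[1,1,h],\ K_{001}$ | $Pc$, $Cc$ |
| 2 | $[1,1,h],\ X_{111}$ | $[1,1,h],\ K_{111}$ | $Pc$, $Cc$ |
| 3 | $[1,\sqrt3,h],\ I_{110},\ X_{001}$ | $[1,\sqrt3,h],\ I_{110},\ Y_{001}$ | $Cc$, $Cc$ |
| 4 | $[1,\infty,2],\ (XY)_{001}$ | $[2,\infty,2],\ X_{001},\ Y_{100}$ | $E_{12}$, $E_{15}$ |
| 5 | $[1,h,2],\ (XY)_{001}$ | $[2,h,2],\ X_{001},\ Y_{100}$ | $E_2$, $Pca2_1$ |
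| 6 | $[2,h,2],\ I_{110},\ (XY)_{011}$ | $[2,h,2],\ X_{011},\ Y_{110}$ | $E_2$, $Pna2_1$ |
| 7 | $[\sqrt2,2,\sqrt2],\ (XY)_{111}$ | $[2,2,2],\ X_{101},\ Y_{110}$ | $E_2$, $Pca2_1$ |
| 8 | $[2,1,2],\ X_{101},\ Y_{100}$ | $[\sqrt2,2,\sqrt2],\ X_{010},\ Y_{101}$ | $Pca2_1$, $Pna2_1$ |
| 9 | $[\sqrt2,2,2],\ X_{110},\ Y_{011}$ | $[2,2,\sqrt2],\ X_{011},\ Y_{110}$ | $Pca2_1$, $Pna2_1$ |
| 10 | $[1,h,\sqrt3],\ X_{010},\ Y_{101}$ | $[\sqrt3,h,1],\ X_{010},\ Y_{101}$ | $Pna2_1$, $Pna2_1$ |

**Theorem.** *Two pointed flat spaces have the same tensor $D(t)$, in suitable orthonormal frames, on some interval $0<t<t_0$ if and only if they are isometric or form, up to isometries and a common scale, a row of Table II. The two spaces in a row are not isometric, and their tensors agree at all times.*

The theorem does not depend on the sudden switching or on the subtraction in Eq. (1). Suppose the force is switched smoothly, in the spirit of Ref. [17], by a factor $f(t'/t)$, where $f\ge0$ is a nonzero smooth function supported in $[0,1]$. The unsubtracted dispersion is then finite. It is a universal multiple of $t^{-2}I$ plus a power series in $t$. The coefficients of that series are the Taylor coefficients of $C$ multiplied by known positive numbers, so it carries the same information as $D$.

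### C. Theta series

Define, with the identity now included,
$$\mathcal A(s)=\sum_\gamma R_\gamma e^{-sa_\gamma^2},\qquad \mathcal B(s)=\sum_\gamma\mathbf a_\gamma\mathbf a_\gamma^TR_\gamma e^{-sa_\gamma^2}.\tag{3}$$

**Lemma 1.** *The tensor $D$ on an interval $(0,t_0)$ and the pair $(\mathcal A,\mathcal B)$ determine each other.*

*Proof.* Since $D''=2q^2C/m^2$, analytic continuation gives $C$ everywhere. Let $A_r$ and $B_r$ be the sums of $R_\gamma$ and $\mathbf a_\gamma\mathbf a_\gamma^TR_\gamma$ over the images at distance $r$. The principal part of $\pi^2C$ at $\tau^2=r^2$ is
$$\frac{A_r}{(\tau^2-r^2)^2}+\frac{2(r^2A_r-B_r)}{(\tau^2-r^2)^3}.$$
So $C$ is equivalent to the list of the $A_r$ and $B_r$, which are the coefficients of the series (3). ∎

The *theta series* of a set of vectors is $\sum e^{-sa^2}$. We write $S_R$ for that of the images with linear part $R$, and $S_0$ for that of $L$. A superscript denotes a second moment: $F^z$ is the series $F$ with each term multiplied by the squared $z$ component of its vector.

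For compact $M$, put $\varepsilon=e^{-\pi^2/s}$. Poisson summation over the dual lattice $L^*$ gives
$$\mathcal A=\frac{(\pi/s)^{3/2}}{\rm Vol}\sum_{\mathbf k}P(\mathbf k)\,\varepsilon^{k^2},\qquad 
\frac{\mathcal A}{2s}-\mathcal B=\frac{(\pi/s)^{7/2}}{\rm Vol}\sum_{\mathbf k}\mathbf k\mathbf k^TP(\mathbf k)\,\varepsilon^{k^2},\tag{4}$$
where $P(\mathbf k)=|H|^{-1}\sum_RR\,e^{2\pi i\mathbf k\cdot\mathbf g_R}$.

For a rectangular lattice, let $\mathbf e_i$ be the dual basis and $\lambda_i=e_i^2$. The *cosines* of a coset $L+\mathbf g$ are $c_i=\cos2\pi\mathbf e_i\cdot\mathbf g$. The dual theta series of the coset is
$$\prod_i\sum_{n\in\mathbb Z}T_n(c_i)\,\varepsilon^{\lambda_in^2},\qquad T_n(\cos\phi)=\cos n\phi .\tag{5}$$

We use Schiemann's theorem [10]: *a lattice of rank at most three is determined up to isometry by its theta series.* We also need two elementary facts.

**Lemma 2.** *(a) A coset of a given planar lattice is determined by its theta series, up to symmetries of the lattice. (b) The same holds for a rectangular lattice of any rank, among cosets with at most one cosine different from $\pm1$.*

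*Proof.* (b) The coefficient of the smallest $\lambda_i$ in Eq. (5) gives the sum of the cosines belonging to that norm. Under the hypothesis, this fixes those cosines up to order. Divide out their factors and repeat.

(a) There are four kinds of lattice.

*Rectangular.* If $\lambda_1\ne\lambda_2$, argue as in (b). For a square lattice the first two shells give $c_1+c_2$ and $c_1c_2$.

*Hexagonal.* The three smallest distances from a point to the lattice are those to the vertices of its triangle. They fix the point up to symmetry.

*Other rhombic.* The dual vectors are $(m\kappa_1,n\kappa_2)$ with $m\equiv n\pmod 2$, $\kappa_1<\kappa_2$ and $\kappa_2^2\ne3\kappa_1^2$. Their coefficients have the form $T_m(c_1)T_n(c_2)$. The vectors $(2,0)$, $(1,1)$, $(0,2)$ have distinct lengths and yield $c_1^2$, $c_1c_2$, $c_2^2$. They can be read in order of length, since any other vector that is no longer has a coefficient determined by those already read. These three numbers fix the coset up to reflections.

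*Oblique.* Choose a reduced dual basis with $|\mathbf k_1|<|\mathbf k_2|<|\mathbf k_1+\mathbf k_2|<|\mathbf k_1-\mathbf k_2|$, and let $\phi_i=2\pi\mathbf k_i\cdot\mathbf g$. The first shell gives $\cos\phi_1$. After subtraction of the multiples of $\mathbf k_1$, the next two give $\cos\phi_2$ and $\cos(\phi_1+\phi_2)$. This fixes $\pm\mathbf g$. ∎

A lattice invariant under the three coordinate reflections consists of the vectors $(n_i\sqrt{\lambda_i})$ whose parities lie in a subgroup of $\mathbb Z_2^3$ containing none of $100$, $010$, $001$.

**Lemma 3.** *Suppose the moments of such a lattice along axes 1 and 2 agree. Then either the exchange of these axes is a symmetry, or, up to that exchange, one of the following holds.*

| Nonzero parities | $\lambda_1:\lambda_2:\lambda_3$ | Lattice |
|---|---|---|
| 110 | $1:3:{\rm any}$ | hexagonal |
| 111 | $1:2:1$ | face-centred cubic |
| 110, 101, 011 | $1:2:2$ | body-centred cubic |
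| 101 | $2:1:2$ | simple cubic |

*Proof.* The two moments must have the same leading term. First let the parities be symmetric under the exchange, with $\lambda_1<\lambda_2$. The moment along axis 2 cannot begin with $(0,2,0)$ or $(0,1,1)$, since $(2,0,0)$ and $(1,0,1)$ are shorter. This excludes the trivial subgroup. In the first three rows it begins with $(1,1,0)$ or $(1,1,1)$, and equality of coefficients reads, respectively,
$$\frac{\lambda_2}{\lambda_1}=1+2\cdot1_{\lambda_2=3\lambda_1},\qquad 1+1_{\lambda_2+\lambda_3=3\lambda_1},\qquad 1+1_{\lambda_3=\lambda_2}+2\cdot1_{\lambda_2=3\lambda_1}.$$
The only unlisted solution is $\lambda_2=3\lambda_1$ in the third row. There the layers with even $n_3$ are hexagonal and contribute equally to both moments, so $(1,0,1)$ is unmatched.

In the last row the moment along axis 2 begins at norm $4\lambda_2$ with coefficient $8\lambda_2$. If $\lambda_3<3\lambda_1$, comparison with $(1,0,1)$ gives the listed ratios. Otherwise $\lambda_1=\lambda_2$, the even layers are square, and $(1,0,1)$ is again unmatched. ∎

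## IV. Reconstruction of the space from the motion

Let $\Gamma$ and $\Gamma'$ have the same $\mathcal A$ and $\mathcal B$. If $V\neq0$, the largest eigenvalue of the symmetric matrix $\mathcal A$ is $\sum e^{-sa_\gamma^2}\ge1$, and its eigenspace is $V$. As $s\to0$ this eigenvalue grows like $s^{-d/2}$, and for $d=3$ its coefficient gives the volume. For $E_6$ we have $P(0)=0$, so $\mathcal A\to0$.

The two groups therefore have the same $V$ and $d$. They lie in the same row of Table I, except that the second and fifth rows must still be compared.

### A. Slab, chimney and 3-torus – $E_{16}$, $E_{11}$, $E_1$

Here $\mathcal A=S_0I$, and Schiemann's theorem gives $L$. This includes $E_{18}$, where $L=0$.

### B. Spaces with one screw direction – twisted $E_{16}$, $E_{12}$, $E_2$–$E_5$

Take $V$ as the $z$ axis, and let $\phi_\gamma$ be the rotation angle. The data contain
$$F_0=\mathcal A_{zz}=\sum e^{-sa_\gamma^2},\qquad F_1=\tfrac12(\mathcal A_{xx}+\mathcal A_{yy})=\sum\cos\phi_\gamma\,e^{-sa_\gamma^2},$$
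as well as $F_0^z=\mathcal B_{zz}$ and $F_1^z=-dF_1/ds-\mathcal B_{xx}-\mathcal B_{yy}$.

*The twisted slab.* Let the screw have pitch $h$ and angle $\phi$, with its axis at distance $\rho$ from the particle. The $j$th image has norm $j^2h^2+4\rho^2\sin^2(j\phi/2)$. Each distant shell contains only the images $\pm j$, and gives $j^2h^2$ and $\cos j\phi$. Consecutive shells give $h$, and give $\cos\phi$ through $\cos(j+1)\phi+\cos(j-1)\phi=2\cos\phi\cos j\phi$. The norms then give $\rho$.

The other groups are generated by a horizontal lattice $\Lambda$ and a screw of angle $\pm2\pi/n$ with translation $(\mathbf w,h/n)$, where $n=2,3,4$ or $6$. The $j$th coset has theta series $S_j=\theta_j\vartheta_j$. Here $\theta_j=\sum_le^{-sh^2(l+j/n)^2}$, and $\vartheta_1$ is the theta series of $\Lambda+\mathbf w$.

*Finding $n$.* For $E_{12}$ we have $n=2$. For compact spaces, write ${\rm tr}_\perp$ for the trace over $x$ and $y$, and put $P_0=P_{zz}$ and $P_1=\frac12{\rm tr}_\perp P$. Equation (4) determines
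$$G=\sum_{\mathbf k}{\rm tr}_\perp\!\left[\left(\tfrac12k^2I-\mathbf k\mathbf k^T\right)P(\mathbf k)\right]\varepsilon^{k^2}.\tag{6}$$
For the present groups,
$$G=\sum k_z^2P_1\,\varepsilon^{k^2}=g\,h^{-2}\varepsilon^{1/h^2}+\cdots,\qquad g=\frac2n\sum_{j=0}^{n-1}\cos^2\frac{2\pi j}n .\tag{7}$$
Thus $g=2$ for $n=2$ and $g=1$ otherwise, and $h$ is known.

For $n=3,4,6$ the norms of the horizontal dual vectors are integer multiples of the smallest one, $\mu_n$, where
$$(\mu_3,\mu_4,\mu_6)=\frac h{\rm Vol}\left(\frac2{3\sqrt3},\ \frac14,\ \frac1{3\sqrt3}\right).\tag{8}$$
So $\mu_6<\mu_4<\mu_3$. The known series $Q_m=\sum(k^2-k_z^2)P_m\varepsilon^{k^2}$, for $m=0,1$, have no terms below $\mu_n$.

For $n=4,6$, list the shortest horizontal dual vectors $\mathbf k_l$ in cyclic order. Put $\zeta_l=e^{2\pi i\mathbf k_l\cdot\mathbf x}$, where $\mathbf x$ is the particle's position relative to a screw axis. The coefficient of $Q_m$ at $\mu_n$ is proportional to $|\hat\zeta_m|^2+|\hat\zeta_{-m}|^2$, where the hat is the discrete Fourier transform.

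For $n=6$ these two coefficients cannot both vanish. If they did, the relation $\zeta_{l+3}=\bar\zeta_l$ would make $\zeta_0,\zeta_2,\zeta_4$ have equal imaginary parts and real parts summing to zero. All three would then equal $i$, or all $-i$, contradicting $\zeta_0\zeta_2\zeta_4=1$. So $n=6$ is recognized by a term at $\mu_6$.

For $n=4$ there is a term at $\mu_4$ unless $\zeta_l=\pm(-1)^l$. In that case all coefficients of $Q_m$ are rational multiples of $\mu_4$. For $n=3$ we have $P_0+2P_1=1$, so $Q_0+2Q_1$ has leading coefficient $6\mu_3$. Since $\mu_3/\mu_4$ is irrational, $n$ is determined in all cases.

*Finding $\Lambda$ and $\mathbf w$.* For $n=2$ we have $F_0+F_1=2S_0$ and $F_0-F_1=2S_1$. The ratio $S_0^z/S_0$ gives $h$, and hence $\Lambda$ and $\vartheta_1$. For $n\ge3$, Eq. (8) gives $\Lambda$, and so $S_0$. Moreover,
$$F_0=S_0+2S_1\ \ (n=3),\qquad F_0+F_1=2S_0+2S_1\ \ (n=4),\qquad F_0+F_1=2S_0+3S_1+S_2\ \ (n=6).$$
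In the last case, this equation and its $z$ moment can be solved for $\vartheta_1$ and $\vartheta_2$, because the Wronskian of $\theta_1$ and $\theta_2$ is not identically zero.

Thus $\vartheta_1$ is known, and Lemma 2 gives $\mathbf w$. For $E_{12}$, the component of $\mathbf w$ normal to $\Lambda$ is first read from the factor $e^{-sw_\perp^2}$ as $s\to0$. The symmetries of $\Lambda$ and the reflection $z\to-z$ relate all the remaining choices of $\mathbf w$ and handedness. So there are no twins within this row.

### C. Hantzsche–Wendt space – $E_6$

The lattice is rectangular. Let $d_i^m$ be the cosine, along axis $i$, of the coset of half turns about axis $m$. The group law gives
$$\mathbf d_1=(-1,c_1,-c_1),\qquad\mathbf d_2=(-c_2,-1,c_2),\qquad\mathbf d_3=(c_3,-c_3,-1).$$
The pairs $(\lambda_i,c_i)$ specify the pointed space. Permuting them cyclically gives an isometric space. So does transposing two of them while reversing the signs of all the $c_i$.

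Put $\chi_m(\mathbf k)=\prod_iT_{n_i}(d_i^m)$ for $\mathbf k=\sum n_i\mathbf e_i$. The matrices $\mathcal A(s)$ commute, and the pairwise sums of their eigenvalues are $2(S_0-S_m)$. After relabelling the axes of $\Gamma'$, the two spaces therefore share the series
$$\frac1{\rm Vol}\sum(1-\chi_m)\varepsilon^{k^2}\quad(m=1,2,3),\qquad 
N=\frac1{\rm Vol}\sum_{\mathbf k}\sum_ik_i^2(1+2\chi_i-\chi_1-\chi_2-\chi_3)\varepsilon^{k^2}.$$
The last comes from ${\rm tr}\,\mathcal B$. Let $F=\sum\omega\,\varepsilon^{k^2}$, where $\omega=3-\chi_1-\chi_2-\chi_3\ge0$. Then
$$\omega(\mathbf e_i)=4,\qquad\omega(\mathbf e_1+\mathbf e_2)=4-(1-c_1)(1+c_2).$$
Basis vectors contribute nothing to $N$, while $\mathbf e_1+\mathbf e_2$ contributes
$$\lambda_1(1+c_1)(1+c_2)+\lambda_2(1-c_1)(1-c_2).\tag{9}$$
The cyclic versions of these formulas also hold.

*Step 1: the volumes agree.* The smallest $\lambda_i$ is common to both spaces. Set it equal to 1, and let it occur $j$ and $j'$ times. Then $F=(j/j')F'$ and $\prod\lambda_i'=(j/j')^2\prod\lambda_i$. Suppose $j>j'$.

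If $j=3$, all exponents are integers, which forces $\lambda'=(1,3,3)$. Then $F$ has no $\varepsilon^2$ term. This requires both $c_2=1$ and $c_2=-1$.

Otherwise $\lambda=(1,1,\mu)$ and $\lambda'=(1,\nu,\nu')$, with $\nu\nu'=4\mu$ and $F=2F'$. A first non-integer exponent would have coefficient 8 in $F$ and 16 or 32 in $2F'$. Hence $\mu,\nu,\nu'$ are integers. In $\Gamma'$ only basis vectors can have norm 2, so expression (9) vanishes for $\Gamma$. This means $c_1=-c_2=\pm1$.

- If $c_1=1$, the first shell gives $\mathbf d'=(0,0,-1)$ for the shortest axis of $\Gamma'$. The second shell gives $\mu\ne2$ and, say, $\nu=2$. The coefficient of $\varepsilon^3$ is then at least 16 in $2F'$ and at most 8 in $F$.
- If $c_1=-1$, then $\mathbf d_1=\mathbf d_2=\mathbf d'=(-1,-1,1)$. The second term of $F$ is $8\varepsilon^\mu$, $40\varepsilon^5$ or $32\varepsilon^5$, according as $\mu<5$, $\mu=5$ or $\mu>5$. Only the last can occur in $2F'$. It requires $\nu=\nu'=5$, so $\mu=25/4$.

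Both cases are contradictory. Hence $j=j'$ and the volumes agree.

*Step 2: the spaces are isometric, or the pairs $(\lambda_i,\mathbf d_i)$ agree up to order.* Discard the common pairs, and let $\lambda$ be the least remaining norm. Since $\omega(\mathbf e_i)=4$, it remains equally often on both sides. If it remained once, its shell would determine $\mathbf d$, and the pair would be common. So it remains at least twice. Equality of the volumes gives $L\cong L'$, and hence $S_m=S_m'$.

If all three norms are equal, the first two shells give all differences and pairwise products of the $c_i$. Thus $c_i'=c_i+\delta$, with $\delta(c_i+c_j+\delta)=0$ for $i\neq j$. Either $c'=c$, or all the $c_i$ are equal and $c'=-c$. In both cases the spaces are isometric.

Otherwise two axes $a,b$ have norm $\lambda$, and the third axis $l$ has a different norm. Equation (5) gives $d_a^m+d_b^m$. If $\lambda_l\ne2\lambda$, it also gives $d_a^md_b^m$, after the factor of axis $l$ has been read and removed when $\lambda_l<2\lambda$.

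If $\lambda_l=2\lambda$, the shell $3\lambda$ gives $(d_a^m+d_b^m)d_l^m$. Since $\sum_md_l^m=-1$, this fixes $\mathbf d_l$, and then the products $d_a^md_b^m$, unless two components of $\mathbf d_a+\mathbf d_b$ vanish. In that case the sum is, say, $(0,0,-2)$, and the two vectors must be $(1,-1,-1)$ and $(-1,1,-1)$.

Finally, the components of $\mathbf d_a-\mathbf d_b$ add up to zero, so their squares fix this vector up to sign. The pairs $a,b$ are therefore common, a contradiction.

*Step 3: the order of the axes.* The spaces can now differ only in which half turn belongs to which axis.

If they differ by a transposition, say of 1 and 2, then $\mathbf d_1=\mathbf d_2=(-1,-1,1)$, and
$$N-N'\propto\sum_{n_1,n_2}(-1)^{n_1+n_2}(k_1^2-k_2^2)\varepsilon^{k_1^2+k_2^2}\sum_{n_3\ \rm odd}T_{n_3}(c_3)\varepsilon^{k_3^2}.$$
This vanishes only if $\lambda_1=\lambda_2$ or $c_3=0$. In either case the spaces are isometric.

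If they differ by a 3-cycle, one has all $c_i=1$ and the other all $c_i=-1$. They are isometric when two norms coincide. Otherwise the multiples of the $\mathbf e_i$ contribute nothing to $N$. By Eq. (9), the shortest $\mathbf e_i+\mathbf e_j$ contributes $4\lambda_i$ in one space and $4\lambda_j$ in the other, so $N\ne N'$.

This completes the proof of uniqueness among orientable spaces.

### D. Spaces with one flip – $E_{17}$, $E_{13}$, $E_{14}$, $Pc$, $Cc$

Let $\mathbf n$ be the unit normal to $V$, let $L_0=L\cap V$, and let $S_1$ be the theta series of the flipped images. The eigenvalues of $\mathcal A$ are $S_0\pm S_1$. Also,
$$\mathcal B_{nn}=S_0^n-S_1^n,\qquad{\rm tr}_V\mathcal B=-\frac d{ds}(S_0+S_1)-S_0^n-S_1^n .$$
So $S_0$, $S_1$, $S_0^n$ and $S_1^n$ are all known.

*Step 1: the lattice and the mirror determine the rest.* Except for $Cc$, the lattice is $L_0$ or $L_0\oplus\mathbb Z\ell\mathbf n$. Both theta series then split into a normal and a tangential factor. The ratio $S_1^n/S_1$ tends to the squared normal offset as $s\to\infty$, and Lemma 2 then gives the tangential offset. Likewise, $S_0^n/S_0$ gives the normal period, if there is one, and then $L_0$. This settles the noncompact spaces.

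For $Cc$, the lattice consists of the layers $L_0+j\boldsymbol\delta$ at heights $j\ell$, where $\boldsymbol\delta$ is a nonzero class of $\frac12L_0/L_0$. Freeness of the action puts the flipped images in the other two nonzero classes, $\alpha$ and $\beta$. Thus
$$S_1=\vartheta_\alpha\theta_w+\vartheta_\beta\theta_{w+\ell},\qquad\theta_w=\sum_je^{-s(w+2j\ell)^2},$$
and only $w$ is unknown. Let $\Delta_\pm$ be the difference between the values of $\theta_w\pm\theta_{w+\ell}$ in the two spaces. Then
$$(\vartheta_\alpha+\vartheta_\beta)\Delta_++(\vartheta_\alpha-\vartheta_\beta)\Delta_-=0 .$$
The moment $S_1^n$ gives the same equation for the derivatives of $\Delta_\pm$. So their Wronskian vanishes and they are linearly dependent. Their dual series have disjoint exponents, so one of them is zero.

If $\Delta_-=0$, then $w'\equiv\pm w\pmod{2\ell}$. Otherwise $\Delta_+=0$, $w'\equiv\ell\pm w$ and $\vartheta_\alpha=\vartheta_\beta$. By Lemma 2, a symmetry of $L_0$ then takes $\alpha$ to $\beta$. It can be chosen to exchange them, since a 3-cycle of the classes occurs only for the hexagonal lattice, which admits all permutations. Either way the spaces are isometric.

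*Step 2: inequivalent mirrors.* For compact spaces, Schiemann's theorem lets us take $L=L'$. By Step 1, twins require two mirrors that are not conjugate under the symmetries of $L$. Their product then has order 2, 4 or 6. In the first case Lemma 3 applies, because $S_0^n=S_0^{n'}$, and $L$ is hexagonal or cubic. After replacing one mirror by a conjugate, we are left with mirrors at $45^\circ$ in a tetragonal lattice or at $30^\circ$ in a hexagonal one.

(i) *Primitive tetragonal*, $L=[1,1,h]$, with mirrors $X$ and $K$. Let the $X$ coset have normal offset $w$. The $K$ coset is $L+(u,u,h/2)$. With Gaussian averages over $\mathbb Z+w$ and $\mathbb Z+u$, equality of $S_1^n/S_1$ reads
$$\langle x^2\rangle_w=\langle x^2\rangle_u+\langle x\rangle_u^2 .$$
As $s\to0$,
$$\langle x^2\rangle_w=\frac1{2s}-\frac{2\pi^2}{s^2}\varepsilon\cos2\pi w+\cdots,\qquad\langle x\rangle_u=\frac{2\pi}s\varepsilon\sin2\pi u+\cdots .$$
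Hence $w\equiv\pm u$, and then $\langle x\rangle_u=0$, so $u\equiv0$ or $\frac12$. These are rows 1 and 2 of Table II. By Step 1 the partner listed there is the only one.

(ii) *Body-centred tetragonal*, with $L$ generated by $[1,1,h]$ and $(\frac12,\frac12,\frac h2)$. The two cosets have offsets $(w,0,\frac h2)$ and $(u+\frac14,u-\frac14,\frac h4)$. Put $c=\cos2\pi w$ and $c'=\cos4\pi u$. The shortest dual vectors belong to the following symmetry classes. The table gives their total contributions to the dual series of $S_1$ and to its normal moment.

| Class | Norm | Mirror $X$ | Mirror $K$ |
|---|---|---|---|
| $(1,1,0)$ | $2$ | $4c,\ \ 4c$ | $2c'-2,\ \ 4c'$ |
| $(1,0,1/h)$ | $1+h^{-2}$ | $-4c-4,\ \ -4c$ | $0,\ \ 0$ |
| $(0,0,2/h)$ | $4h^{-2}$ | $2,\ \ 0$ | $-2,\ \ 0$ |

For $h\ge1$ with $h^2\ne3$, the equations on the first shell have no solution. For $h^2=3$, the first shell requires $c=0$ and the next requires $c=-1$. For $h<1$, the first shell gives $c=c'=-1$. Then the $X$ coset contains a vector of length $\frac12$, while all vectors of the $K$ coset are longer. So there are no twins.

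(iii) *Hexagonal.* The offsets are $w\mathbf n$ and $u\mathbf n'$, each plus half the vertical period, with $\mathbf n$ along an edge of the triangular tiling. By Lemma 2 these two points are equivalent in the tiling. The first lies on an edge, and the line $\mathbb R\mathbf n'$ meets edges only at vertices and midpoints. At a midpoint, the shortest vectors of the planar coset are parallel to $\mathbf n$ in one space and perpendicular to $\mathbf n'$ in the other, so the moments differ. The vertices give row 3.

### E. Spaces with two flips – $E_{15}$, $Pca2_1$, $Pna2_1$

Now $H=\{I,X,Y,XY\}$. The restriction of $\mathcal A$ to the $xy$ plane is scalar exactly when $S_X=S_Y$. Only then can the partner be a space of Sec. IV B.

#### 1. The chimney space $E_{15}$

The lattice is $[a,\infty,c]$, with $\mathbf g_X=(w,0,c/2)$ and $\mathbf g_Y=(a/2,b,0)$. Up to exponentially small terms as $s\to0$,
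$$\mathcal A=\frac{2\pi}{acs}\,{\rm diag}\big(0,\ 1-e^{-sb^2},\ 1+e^{-sb^2}\big).$$
This gives $ac$ and $b^2$.

If $b\ne0$, it also identifies the axes. The functions $s^{-j}$ and $s^{-j}e^{-sb^2}$ are linearly independent, so the terms without the factor $e^{-sb^2}$ can be separated at each order in $\varepsilon$. They give $S_0\pm S_X$, $(S_0+S_X)^z$ and $(S_0-S_X)^x$. These images lie in the $xz$ plane, so $S_0^z/S_0$ follows.

If $b=0$, all images lie in that plane. The $y$ axis is then the common kernel of the matrices $\mathcal B(s)$. Indeed $\mathcal B_{xx}\not\equiv0$, since after Poisson summation its part $\mathcal A_{xx}/2s$ carries a different power of $s$ from the rest. The data now give $(S_0+S_Y)^z/(S_0+S_Y)$.

In both cases the ratio depends only on $c$ and determines it. Then $a$ and $S_0$ are known, and $S_X$ gives $w$. So two such spaces are never twins.

For a partner of type $E_{12}$ we need $S_X=S_Y$. This forces $b=0$ and, by Lemma 2(b), $a=c$ and $w\equiv0$. This is row 4, and the partner is unique by Sec. IV B.

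#### 2. Notation for the compact spaces

The lattice is rectangular. Describe each axis by $(\lambda;\xi,\eta)$, where $\xi$ and $\eta$ are the cosines of the $X$ and $Y$ cosets along it. These triples specify the pointed space. The group law and freeness require
$$\xi_y,\xi_z,\eta_x,\eta_z=\pm1,\qquad\xi_z\eta_z=-1,\qquad-1\in\{\xi_y,\xi_z\},\qquad-1\in\{\eta_x,\eta_z\}.\tag{10}$$
Call an axis *odd* if $\xi\eta=-1$ and *fractional* if $|\xi\eta|<1$.

Put $\chi=\prod T_{n_i}(\xi_i)$ and $\psi=\prod T_{n_i}(\eta_i)$. The diagonal entries in Eq. (4) give
$$U=\sum(1-\chi)(1+\psi)\varepsilon^{k^2},\quad W=\sum(1+\chi)(1-\psi)\varepsilon^{k^2},\quad Z=\sum(1+\chi)(1+\psi)\varepsilon^{k^2},$$
together with $U^x$, $W^y$ and $Z^z$. All their terms are nonnegative. The entry $\mathcal B_{xy}$ comes from the $XY$ coset alone, and is nonzero exactly when two axes are fractional. The volume gives $\lambda_x\lambda_y\lambda_z$. Everything is symmetric under the simultaneous exchanges $x\leftrightarrow y$, $\xi\leftrightarrow\eta$, $U\leftrightarrow W$.

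#### 3. The case $S_X=S_Y$

By symmetry, write the axes as $(\alpha;u,-1)$, $(\beta;e,v)$, $(1;-1,1)$, where $e=\pm1$ and we have fixed the scale. Lemma 2(b) leaves three possibilities:

- (a) $\alpha=1$, $u=1$, $v=e$;
- (b) $\beta=1$, $e=1$, $u=v=-1$;
- (c) $\alpha=\beta=1$, $e=1$, $u=v\in(-1,1)$.

In each of them, $\sum P_1\varepsilon^{k^2}=(U+W)/8$ begins with $2\varepsilon$. The coefficient of $\varepsilon$ in the series (6) is $2$, $0$ and $1+u$, respectively. Together with the volume, this determines the case and the lattice. Then $S_Y$ determines $e$. So no two of these spaces are twins.

Case (a) has the orientable partners in rows 5 and 6. Case (b) with $\alpha=1$ has the partner in row 7. These partners are unique by Sec. IV B. We show that the remaining spaces have none.

In case (b), the symmetry $n_y\leftrightarrow n_z$ gives $G=U^y/4$. Its leading term is $4\varepsilon^{1+\alpha}$, $20\varepsilon^5$ or $16\varepsilon^5$, according as $\alpha<4$, $\alpha=4$ or $\alpha>4$. Equation (7) allows only $\alpha=1$, or $\alpha=3$ with $h=\frac12$ and $n\ge3$. For $\alpha=3$, Eq. (8) gives $\mu_n=\frac43$, $\frac{\sqrt3}2$ or $\frac23$. The partner then has no dual vector of norm 1, so it cannot produce the term $2\varepsilon$.

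In case (c), Eq. (7) requires $u=0$, $h=1$ and $n\ge3$. The vertical vectors supply only half of the term $2\varepsilon$. So there must be horizontal vectors of norm 1, and Eq. (8) forces $n=4$ with the same cubic lattice. Comparing $F_0$ and $F_1$ gives $S_1=S_X$ and $S_2=S_{XY}$. By Lemma 2, the first equality gives $\mathbf w=(\frac12,0)$. Then $S_2$ has cosines $(-1,-1,-1)$, while $S_{XY}$ has $(0,0,-1)$. Their first shells differ.

#### 4. The case $S_X\ne S_Y$, with $L$ and $L'$ not isometric

The eigenlines of $\mathcal A$ now align the frames of the two spaces.

*Step 1.* Discard the triples common to both spaces. Let $\lambda$ be the least remaining norm, occurring $j$ times in $\Gamma$ and $j'\le j$ times in $\Gamma'$. Since the products of the norms agree and the lattices differ, $j\le2$ and $j'\le1$. On the shell $\lambda$, the sums of $p=1+\xi$, of $r=1+\eta$ and of $pr$ over these axes must agree.

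If $j=j'=1$, the axis would be common. If $j=2$ and $j'=1$, then $p_1r_2=p_2r_1=0$. Neither axis has $p=r=0$, or the other would be common. So, say, $r_1=r_2=0$ and $p_1,p_2>0$ with $p_1+p_2\le2$. This gives two fractional values of $\xi$, contrary to Eq. (10).

Hence $j'=0$, and the $j$ axes have $\xi=\eta=-1$. The series $U+W$ begins at the least norm $\kappa$ of an odd or fractional axis. If $j=2$, this is the third norm of $\Gamma$, which by the volume exceeds every norm of $\Gamma'$. That is impossible.

So $\Gamma$ has one remaining axis $\mathbf e_0$ of type $(\lambda;-1,-1)$, and all other remaining norms, on both sides, exceed $\lambda$.

*Step 2: there is a common odd axis.* The group $\Gamma$ has at most one fractional axis. By $\mathcal B_{xy}$, so does $\Gamma'$. At the exponent $\kappa$, an odd axis contributes 8 to one of $U$, $W$, and a fractional axis contributes a positive amount less than 8.

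Suppose there is no common odd axis. Then only the fractional axis contributes at $\kappa$ in each space. The coefficients of $U$, $W$, $U^x$ and $W^y$ there determine its cosines and whether it is the $x$ or the $y$ axis. Call this common axis $\mathbf e_t$, and subtract its multiples from all the series.

The other two norms of $\Gamma'$ lie strictly between $\lambda$ and the norm of the $z$ axis of $\Gamma$. What is left of $U+W$ must therefore begin at $\kappa+\lambda$. In $\Gamma$ this term comes from $\pm\mathbf e_t\pm\mathbf e_0$ and has coefficient less than 16. In $\Gamma'$ it must come from a single odd axis. The ratio of $U^x+W^y$ to $U+W$ on this shell is $\kappa$ or $\lambda$ for $\Gamma$, but $0$ or $\kappa+\lambda$ for $\Gamma'$. This is a contradiction.

*Step 3.* By symmetry, take the common axis to be $(\nu;-1,1)$. By Eq. (10), the others can be written
$$\Gamma:\ (\lambda;-1,-1),\ (\mu;\xi,\eta);\qquad\Gamma':\ (\lambda';\xi_1,-1),\ (\mu';\xi_2,\eta').$$
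Here $\lambda'\mu'=\lambda\mu$, and both $\lambda'$ and $\mu'$ lie strictly between $\lambda$ and $\mu$.

The common axis factors out of $Z\pm U$. Hence the two-dimensional series $J_0=\sum(1+\psi)\varepsilon^{k^2}$ and $J_1=\sum\chi(1+\psi)\varepsilon^{k^2}$ agree. For $\Gamma$, the first nonconstant term of $J_0$ is the lowest term of
$$4\varepsilon^{4\lambda}+2(1+\eta)\varepsilon^\mu+4(1-\eta)\varepsilon^{\lambda+\mu}.$$

Suppose $\eta'\ne-1$. This term must equal $2(1+\eta')\varepsilon^{\mu'}$, so $\mu'=4\lambda$ and $\eta'=1$. Then $J_1$ gives $\xi_2=1$. Now $W$ has the term $16\varepsilon^{\lambda+\nu}$, and no term below both $\mu$ and $\lambda+\nu$. But $W'$ begins at $\lambda'<\mu$ with coefficient at most 8, or at $\lambda'+\nu$ if $\xi_1=-1$. Neither matches.

So $\eta'=-1$, and the term must equal $8\varepsilon^{\lambda'+\mu'}$. Since $\lambda'+\mu'<\lambda+\mu$, this forces $\mu=4\lambda$, $\eta=1$ and $\lambda'=\mu'=2\lambda$. The first two nonconstant shells of $J_1$ give
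$$1+\xi=2\xi_1\xi_2=\xi_1^2+\xi_2^2 .$$
With Eq. (10), this yields $\xi_1=\xi_2=\pm1$ and $\xi=1$.

The series $W$ begins at $\lambda+\nu$, and $W'$ at $2\lambda$ or $2\lambda+\nu$. Thus $\nu=\lambda$ and $\xi_1=1$. Equation (10) fixes the order of the axes of $\Gamma$, and $W^y$ vanishes on the first shell of $W$. So the common axis is the $y$ axis of $\Gamma'$. This is row 8.

#### 5. The case $S_X\ne S_Y$, with $L$ and $L'$ isometric

Now $S_0$, and hence $S_X$, $S_Y$ and $S_{XY}$, agree separately. Among axes of equal norm, Lemma 2(b) matches the values of $\xi$ and the values of $\eta$, and $S_{XY}$ gives $\sum\xi_i\eta_i$.

Exchanging two values of $\eta$ changes this sum by $\pm(\xi_i-\xi_j)(\eta_i-\eta_j)$. So an exchange that preserves the sum preserves the set of triples. A 3-cycle reduces to such an exchange unless the values are $\{1,-1,u\}$ and $\{1,-1,v\}$ with $|u|,|v|<1$. In that case Eq. (10) allows two pairings, with sums $-1\pm(u-v)$. Equality forces $u=v$ and $S_X=S_Y$, which is excluded.

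The spaces therefore have the same three triples, and can differ only in their order. Number them so that $(x,y,z)=(1,2,3)$ in $\Gamma$. We abbreviate $(\xi,\eta)=(1,-1)$ as $(+-)$, and so on.

*Exchange of $x$ and $y$.* By symmetry let axis 3 be $(-+)$. Axes 1 and 2 are then $(+-)$ or $(--)$, and we need $U^1=U^2$ and $W^1=W^2$.

If they have the same type, the leading terms of $W^1$ and $W^2$ give $\lambda_1=\lambda_2$, and the spaces coincide. Otherwise let axis 1 be $(+-)$. Then $W$ is supported on the parities $100,011$, and $U$ on $001,110$. The equation $W^1=W^2$ requires
$$2\lambda_1\varepsilon^{\lambda_1}=4\lambda_2\varepsilon^{\lambda_2+\lambda_3},$$
so $\lambda\propto(2,1,1)$. But then the leading terms of $U^1$ and $U^2$, which come from $(1,1,0)$, differ.

*Exchange of $x$ and $z$.* The exchange of $y$ and $z$ is symmetric to this one. By Eq. (10), axes 1 and 3 are odd, at least one of them is $(+-)$, and axis 2 has cosines $(-1,\eta)$. We need $U^1=U^3$ and $Z^1=Z^3$.

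Suppose both are $(+-)$, with $\lambda_1<\lambda_3$. The vector $(1,1,0)$ gives an unmatched term in $U^1$ unless $\eta=1$. Then $Z/4$ is the theta series of the lattice with parities $000,101$, and Lemma 3 gives $\lambda_3=3\lambda_1$. This is row 10.

Suppose instead that axis 1 is $(+-)$ and axis 3 is $(-+)$. Then $U^3$ begins with $8\lambda_3\varepsilon^{\lambda_3}$. The matching term of $U^1$ must be $8(1-\eta)\lambda_1\varepsilon^{\lambda_1+\lambda_2}$, or $64\lambda_1\varepsilon^{4\lambda_1+\lambda_2}$ if $\eta=1$. With $\lambda_1=1$, this gives $\lambda=(1,-\eta,1-\eta)$ or $(1,4,8)$.

For $(1,4,8)$, the series $Z^1$ has a term at norm 4 and $Z^3$ does not. For $-1<\eta<0$, the series $Z^3$ begins at $1-2\eta$, while $Z^1$ begins at $\min(4,\,1-4\eta,\,2-2\eta)$, which is larger. So $\eta=-1$ and $\lambda=(1,1,2)$. This is row 9.

*A 3-cycle.* Exchanging the spaces if necessary, let $(x,y,z)=(2,3,1)$ in $\Gamma'$. No axis is fractional, and we need
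$$U^1=U^2,\qquad W^2=W^3,\qquad Z^3=Z^1 .$$
By Eq. (10), one of the axes 1, 3 is $(+-)$ and the other is $(-+)$. We apply Lemma 3 to the lattice that supports $Z$.

If axis 2 is $(++)$ or $(--)$, then $\lambda_1\ne\lambda_3$, because $S_X\ne S_Y$. The lemma leaves only $(--)$ with $\lambda\propto(1,1,2)$, up to $1\leftrightarrow3$. One of $U$, $W$ is then supported on $100,011$, and its three moments are all different.

If axis 2 is odd, Eq. (10) makes axis 1 $(+-)$. If axis 2 is also $(+-)$, the lemma gives $\lambda\propto(2,2,1)$, and $W^2$ begins before $W^3$. If axis 2 is $(-+)$, it gives $\lambda\propto(1,2,2)$, and $U^2$ begins before $U^1$. So a 3-cycle gives no twins.

### F. Verification of the twins

It remains to show that the two spaces in each row of Table II have equal data.

In rows 1–3, both spaces have the same lattice and the same flipped images. Each of these sets is invariant under a rotation of order 4 or 6 about $z$. Its tensor of second moments is therefore invariant under every rotation about $z$. The rotation taking one mirror to the other carries $(\mathcal A,\mathcal B)$ to $(\mathcal A',\mathcal B')$.

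In rows 4–10, the images form a lattice $\Omega$, and $\mathcal A$ and $\mathcal B$ are diagonal. Let $\Omega_i$ be the sublattice on which $(R_\gamma)_{ii}=+1$, so that $\Omega_z=\Omega$. Writing $\Theta$ for the theta series,
$$\mathcal A_{ii}=2\Theta(\Omega_i)-\Theta(\Omega),\qquad\mathcal B_{ii}=2\Theta^i(\Omega_i)-\Theta^i(\Omega).$$
We compare these lattices in the two spaces.

- **Rows 4–6.** The lattices $\Omega$ and $\Omega_x$ coincide. The lattices $\Omega_y$ differ by $x\leftrightarrow z$, which preserves the $y$ moment.
- **Rows 7 and 8.** The lattices $\Omega$ are congruent, face-centred cubic in row 7 and simple cubic in row 8, so their moments are isotropic. The $\Omega_x$ are congruent tetragonal lattices with principal axis perpendicular to $x$. The $\Omega_y$ are congruent tetragonal lattices with principal axis $y$.
- **Row 9.** The lattices of the two spaces differ by $x\leftrightarrow z$. Both $\Omega$ and $\Omega_x$ are cubic.
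- **Row 10.** They again differ by $x\leftrightarrow z$. Both $\Omega$ and $\Omega_x$ are hexagonal about $y$.

In every case all entries agree, and Lemma 1 gives $D=D'$ at all times.

The spaces in a row have different topologies, except in rows 3 and 10. In row 3 the shortest translation normal to the mirror has length $1$ in one space and $\sqrt3$ in the other. In row 10 the same holds for the shortest translation along the screw axis. This proves the theorem. ∎

## V. Final remarks

Earlier work showed that a charge responds to certain topologies. The theorem states exactly what that response contains, and has four consequences.

1. **Orientable spaces are determined at every point.** Among orientable spaces, the setting of Ref. [6], one tensor $D(t)$ fixes the topology, the shape and the position. This includes the two spaces of Ref. [11], which the scalar spectrum cannot distinguish.

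2. **One position decides global homogeneity.** The data always give $\dim V$, so no comparison between positions is needed.

3. **Every flat space is determined from almost every position.** In each entry of Table II, $2\mathbf a_\gamma\in L$ for all $\gamma$. Moving the particle by $\mathbf x$ adds $(R_\gamma-I)\mathbf x$ to $\mathbf a_\gamma$. So even for the exceptional shapes, the exceptional positions have measure zero.

4. **A charge decides orientability except in rows 4–7.** Outside those rows no dipole is needed. The exceptions include a configuration plotted in Ref. [6]: the space $E_{12}$ with $a=b$ and the particle at $y=b/2$, $z=0$, in the coordinates used there. It is the first space of row 4.

These are statements about exact data in the test-particle model. The short-time signal is of order $q^2t^2/(m^2r^4)$, where $r$ is the distance to the nearest image. Lemma 1 uses analytic continuation, and we claim no stability against measurement errors. The proof also uses the full tensor. We have not determined whether its trace, the mean squared speed, admits further twins.

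## References

[1] J. A. Wolf, *Spaces of Constant Curvature* (McGraw-Hill, New York, 1967).

[2] A. Riazuelo, J. Weeks, J.-P. Uzan, R. Lehoucq and J.-P. Luminet, Phys. Rev. D **69**, 103518 (2004).

[3] B. S. DeWitt, C. F. Hart and C. J. Isham, Physica A **96**, 197 (1979).

[4] R. Banach and J. S. Dowker, J. Phys. A **12**, 2527 (1979).

[5] H. Yu and L. H. Ford, Phys. Rev. D **70**, 065009 (2004).

[6] C. H. G. Bessa and M. J. Rebouças, *Electromagnetic vacuum fluctuations and topologically induced motion of a charged particle*, arXiv:1910.08694.

[7] N. A. Lemos and M. J. Rebouças, *Inquiring electromagnetic quantum fluctuations about the orientability of space*, arXiv:2009.04071.

[8] N. A. Lemos, D. Müller and M. J. Rebouças, *Probing spatial orientability of Friedmann–Robertson–Walker spatially flat spacetime*, arXiv:2110.07675.

[9] N. Kajuri and S. Siddh, *Unruh-DeWitt detector response in toroidal spacetime*, arXiv:2604.21118.

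[10] A. Schiemann, *Ternary positive definite quadratic forms are determined by their theta series*, Math. Ann. **308**, 507 (1997).

[11] P. G. Doyle and J. P. Rossetti, *Tetra and Didi, the cosmic spectral twins*, Geom. Topol. **8**, 1227 (2004).

[12] J. P. Rossetti and J. H. Conway, *Hearing the platycosms*, arXiv:math/0311470.

[13] E. L. Wyman and Y. Xi, *Can you hear your location on a manifold?*, arXiv:2304.04659.

[14] F. Wang, E. L. Wyman and Y. Xi, *Surfaces in which every point sounds the same*, arXiv:2307.06224.

[15] S. Fan, S.-L. Kong and Y. Xi, *Hidden symmetries and echolocation*, arXiv:2611.20007.

[16] P. Buser, J. Conway, P. Doyle and K.-D. Semmler, *Some planar isospectral domains*, Int. Math. Res. Not. **1994**, 391 (1994).

[17] M. Seriu and C.-H. Wu, Phys. Rev. A **77**, 022107 (2008).
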